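\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\NP}{{\sf NP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\glue}{\mathrm{glue}}

\title{Detecting $k$ mutually induced holes in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009, Fiala, Kami\'nski, Lidick\'y and Paulusma asked for the complexity of testing whether a graph has two holes that are disjoint and have no edge between them. We show that $k$ such holes can be detected in polynomial time, in arbitrary graphs, for every fixed $k$. The main step is to prove that, in a graph without $k$ such holes, polynomially many chordal induced subgraphs suffice to contain all induced paths.
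\end{abstract}

\section{Introduction}\label{s-intro}

The first algorithmic question about a hereditary graph class is whether its forbidden induced subgraphs can be detected. This question has been studied most for \emph{holes}, the induced cycles on at least four vertices. Graphs without holes, called \emph{chordal}, can be recognized in linear time~\cite{RTL76}. Even holes~\cite{CKS05} and odd holes~\cite{CSSS20} can be detected in polynomial time, whereas finding a hole through two prescribed vertices is \NP-complete~\cite{Bi91}. This paper is about finding several holes at once. Holes, or induced paths, are \emph{mutually induced} if no two of them share a vertex or are joined by an edge.

\medskip
\noindent
{\sc $k$-Mutually Induced Holes}\\
{\it Instance:} a graph $G$.\\
{\it Question:} are there $k$ mutually induced holes in $G$?

\medskip
\noindent
Here $k$ is a constant. Fiala, Kami\'nski, Lidick\'y and Paulusma~\cite{FKLP10} ended their work on claw-free graphs with two open problems on general graphs. One was the detection of an odd hole, which Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS20} have since solved. The other was the case $k=2$ of the problem above. To our knowledge it has remained open. If both holes are required to be odd, then the problem is \NP-complete~\cite{GKPT09}.

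The closest earlier result concerns the variant in which triangles are admitted as well as holes. Building on an idea of Le and on work of Bonamy et al.~\cite{BBD24}, Nguyen, Scott and Seymour proved the following.

\begin{theorem}[\cite{NSS24}]\label{t-nss}
For fixed $k$, an $n$-vertex graph in which there are no $k$ pairwise disjoint and pairwise non-adjacent cycles has $n^{O(1)}$ induced paths. Consequently, such graphs can be recognized in polynomial time.
\end{theorem}

Their algorithm lists all induced paths. This is not possible in our setting, because even a chordal graph can have exponentially many of them.

\medskip
\noindent
{\bf Motivation.}
A graph has $k$ mutually induced holes exactly when it has $kC_4$, the disjoint union of $k$ cycles of length four, as an induced minor. Testing for a fixed induced minor $H$ is \NP-complete even for some trees $H$~\cite{KL24}, and polynomial-time algorithms are known for few infinite families of graphs $H$; see~\cite{EMPT26} for an overview. Theorem~\ref{t-nss} settles the family $kC_3$.

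The graphs without $k$ mutually induced holes also form a natural hierarchy above the chordal graphs. They are polynomially $\chi$-bounded~\cite{CSSS23}, they admit a quasi-polynomial approximation scheme for maximum weight independent set~\cite{BCMPR26}, and all their holes can be hit by a bounded number of closed neighborhoods~\cite{CMPRR26}. Recognizing them is closely tied to the next problem.

\medskip
\noindent
{\sc $k$-Induced Disjoint Paths}\\
{\it Instance:} a graph $G$ and pairs of vertices $(a_1,b_1),\ldots,(a_k,b_k)$.\\
{\it Question:} are there mutually induced paths $P_1,\ldots,P_k$ in $G$, where $P_i$ has ends $a_i$ and $b_i$?

\medskip
\noindent
In general graphs this is \NP-complete for $k=2$~\cite{Bi91}. For fixed $k$ it is polynomial on claw-free graphs~\cite{FKLP10} and on chordal graphs~\cite{BGH14}. The same is true of {\sc $k$-in-a-Path} and {\sc $k$-Induced Cycle}, which ask for an induced path and an induced cycle through $k$ given terminals.

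\medskip
\noindent
{\bf Our Results and Paper Organization.}
Section~\ref{s-pre} collects notation and tools. In Section~\ref{s-main} we state our main result: {\sc $k$-Mutually Induced Holes} is solvable in polynomial time for every fixed $k$. We derive it from a structural theorem. If the number of mutually induced holes in a graph is bounded, then we can compute polynomially many chordal induced subgraphs such that every union of boundedly many mutually induced paths lies in one of them. This also solves the three terminal problems above on these graphs. Section~\ref{s-proof} proves the structural theorem. The proof first removes the holes of length four. It then extends paths one vertex at a time, and compresses the current family of chordal subgraphs after each extension. Section~\ref{s-con} lists open questions.

Several of our ideas have precedents. Covering all solutions by a few tractable subgraphs is the approach of Farber~\cite{Fa89}, of Brandst\"adt and Mosca~\cite{BM18}, and of the container method~\cite{ACPRT24}. Stopping a path at the moment when it meets the neighborhood of every $4$-cycle is the idea of Le presented in~\cite{NSS24}, and Lemma~\ref{l-square} adapts it. The role of a vertex of maximum degree in Lemma~\ref{l-gap} is suggested by~\cite{BBD24}, and the auxiliary multigraph in Lemma~\ref{l-scale} is similar to one in~\cite{NSS24}.

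\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, and $n$ is the number of vertices of the input graph $G$. We identify an induced subgraph with its vertex set, so that we may speak of connected sets and of chordal sets. We write $N[X]$ for the set of vertices that lie in $X$ or have a neighbor in $X$. Sets $X$ and $Y$ \emph{touch} if $N[X]\cap Y\neq\emptyset$, and are \emph{anticomplete} otherwise. A \emph{square} is a hole of length four.

Let $\cG_s$ be the class of graphs that do not have $s$ mutually induced holes. This class is closed under taking induced subgraphs, and $\cG_1$ is the class of chordal graphs.

A \emph{$k$-forest} of $G$ is the union of at most $k$ mutually induced paths. An \emph{interval} of a $k$-forest $K$ is a subpath of $K$. Deleting $r$ intervals or single vertices from $K$ leaves a $(k+r)$-forest. A family of vertex sets \emph{covers} $K$ if one of its members contains $K$. When a family $\cD$ is part of the input, polynomial time means polynomial in $n+|\cD|$.

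The \emph{clusters} of a vertex $v$ on $K$ are the components of $K\cap N[v]$, and $\kappa_K(v)$ denotes their number. Thus $\kappa_K(v)=1$ for $v\in K$. Let $R$ be an induced path and let $x\notin R$ have a neighbor in $R$. A \emph{gap} of $x$ on $R$ is an interval with at least three vertices whose ends are adjacent to $x$ and whose inner vertices are not. There are $\kappa_R(x)-1$ gaps, each of them forms a hole with $x$, and each vertex of $R$ lies in at most two of them.

We use two known theorems. The first is the case of holes in the induced Erd\H{o}s--P\'osa theorem of Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald and Rz\k{a}\.zewski. Throughout, $f$ denotes the constant that it provides.

\begin{theorem}[\cite{CMPRR26}]\label{t-ep}
For every $s$ there is an integer $f\geq1$ such that every $G\in\cG_s$ has a set $X$ of at most $f$ vertices for which $G-N[X]$ is chordal.
\end{theorem}

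\begin{theorem}[\cite{Al98}]\label{t-alon}
Consider a finite family of non-empty sets, each the union of at most $q$ closed intervals of the real line. If the family has no $\nu+1$ pairwise disjoint members, then some set of at most $2q^2\nu$ points meets all its members.
\end{theorem}

Theorem~\ref{t-alon} applies to unions of intervals of a $k$-forest, as we can place its vertices on consecutive integers and round the points down. We also need three simple facts about chordal graphs.

\begin{observation}\label{o-int}
Let $P$ be an induced path and $Y$ a connected set such that $P\cup Y$ is chordal. Then $P\cap N[Y]$ is empty or an interval. In particular, $\kappa_K(v)\leq k$ whenever a $k$-forest $K$ and a vertex $v$ lie in a common chordal set.
\end{observation}

\begin{proof}
Otherwise $P$ has an interval with at least three vertices such that only its two ends are in $N[Y]$. These ends are not in $Y$. A shortest path between them with interior in $Y$ completes a hole.
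\end{proof}

\begin{observation}\label{o-dp}
Given a chordal set $D$ of $G$, we can compute in polynomial time
\begin{itemize}
\item[(i)] all lengths of induced paths in $D$ between two given vertices;
\item[(ii)] for a given vertex $v$ of $G$, an induced path $R\subseteq D$ that maximizes $\kappa_R(v)$.
\end{itemize}
\end{observation}

\begin{proof}
Consider a walk $v_1,\ldots,v_m$ in $D$ in which every three consecutive vertices form an induced path. We claim that the walk is an induced path. If not, choose $v_i,v_j$ equal or adjacent, with $j-i\geq2$ as small as possible. Then $j-i\geq3$, and $v_i\neq v_j$ because $v_i$ is not adjacent to $v_{j-1}$. So $v_i,\ldots,v_j$ is a hole, a contradiction.

Hence the induced paths with at least one edge correspond to the directed paths of an acyclic digraph whose nodes are the ordered pairs of adjacent vertices. Both tasks can be solved by dynamic programming in this digraph. For (ii), note that $\kappa_R(v)$ counts the vertices of $R$ that are in $N[v]$ and have no predecessor in $N[v]$.
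\end{proof}

\begin{lemma}\label{l-sep}
Fix $m$. Given a family $\cD$ of chordal sets, we can list in polynomial time tuples $(U_1,\ldots,U_m)$ of pairwise anticomplete chordal sets with the following property. Let $J_1,\ldots,J_m$ be mutually induced paths such that $\cD$ covers $J_i\cup J_j$ for all $i\leq j$. Then some listed tuple satisfies $J_i\subseteq U_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\cD^+$ consist of the members of $\cD$ and of all sets $U$ and $D\setminus N[U]$, where $D\in\cD$ and $U$ is a component of $D\setminus N[a]$ for some $a\in D$. We list all pairwise anticomplete tuples in which each entry is an intersection of $m$ members of $\cD^+$, not necessarily distinct.

Let $i<j$, let $D\in\cD$ contain $J_i\cup J_j$, and let $U$ be the component of $D\setminus N[J_i]$ that contains $J_j$. Let $Y=(D\cap N[U])\setminus U$. The neighbors on $J_i$ of each $y\in Y$ form a non-empty interval. If these intervals were disjoint for some $y,y'\in Y$, then a shortest $y$--$y'$ path with interior in $U$, together with the part of $J_i$ that joins the two intervals, would be a hole. So the intervals pairwise intersect, and some $a\in J_i$ is adjacent to all of $Y$. Then $U$ is a component of $D\setminus N[a]$.

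It follows that $U_{ij}=D\setminus N[U]$ and $U_{ji}=U$ are anticomplete members of $\cD^+$ that contain $J_i$ and $J_j$, respectively. Let $U_{ii}\in\cD$ contain $J_i$. The sets $U_i=\bigcap_j U_{ij}$ form the required tuple.
\end{proof}

\section{Our Main Result}\label{s-main}

\begin{theorem}\label{t-main}
For every fixed $k$, the {\sc $k$-Mutually Induced Holes} problem can be solved in polynomial time.
\end{theorem}

We obtain Theorem~\ref{t-main} from the following statement, which is proved in Section~\ref{s-proof}.

\begin{theorem}\label{t-cover}
For all fixed $s,k\geq1$ there is a polynomial-time algorithm that, given $G\in\cG_s$, computes a family of chordal sets that covers every $k$-forest of $G$.
\end{theorem}

\begin{corollary}\label{c-paths}
For all fixed $s$ and $k$, the problems {\sc $k$-Induced Disjoint Paths}, {\sc $k$-in-a-Path} and {\sc $k$-Induced Cycle} can be solved in polynomial time on $\cG_s$. In the first problem the lengths of the paths may be prescribed as part of the input. In particular, a longest induced path in a graph of $\cG_s$ can be found in polynomial time.
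\end{corollary}

\begin{proof}
Apply Lemma~\ref{l-sep} with $m=k$ to the family from Theorem~\ref{t-cover}. An instance of the first problem has a solution if and only if, for some listed tuple, every $U_i$ contains an induced $a_i$--$b_i$ path. Observation~\ref{o-dp} gives all possible lengths of these paths.

For the other two problems, guess the order of the terminals on the solution and their neighbors on it. Delete the terminals and all their other neighbors. What remains is an instance of the first problem with at most $k$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $v_1,\ldots,v_n$ be the vertices of $G$, and let $G_i$ be the subgraph induced by $v_1,\ldots,v_i$. We test $G_1,G_2,\ldots$ in turn and stop as soon as we find a solution. So when we test $G_i$ we know that $G_{i-1}\in\cG_k$, and every solution in $G_i$ uses $v_i$.

We try all choices of $k$ mutually induced three-vertex paths $a_jc_jb_j$ in $G_i$ with $c_1=v_i$. For each $j$ we delete $N[c_j]\setminus\{a_j,b_j\}$. The resulting graph is an induced subgraph of $G_{i-1}$, so we can solve {\sc $k$-Induced Disjoint Paths} in it for the pairs $(a_j,b_j)$ by Corollary~\ref{c-paths}. Any solution $P_1,\ldots,P_k$ gives mutually induced holes $P_j\cup\{c_j\}$. Conversely, any $k$ mutually induced holes of $G_i$ arise in this way from some choice.
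\end{proof}

\begin{corollary}\label{c-minor}
Let $H$ be a fixed graph in which every component is a path, a triangle or a cycle of length four. Then we can test in polynomial time whether a graph has $H$ as an induced minor.
\end{corollary}

\begin{proof}
The graph $H$ is an induced minor of $G$ if and only if $G$ has pairwise anticomplete induced subgraphs of the following kinds: a copy of each path component of $H$, a triangle or a hole for each triangle of $H$, and a hole for each $4$-cycle of $H$. Guess the paths and triangles, delete their closed neighborhoods, and apply Theorem~\ref{t-main}.
\end{proof}

\section{The Proof of Theorem~\ref{t-cover}}\label{s-proof}

We use induction on $s$. For $s=1$ the family $\{V(G)\}$ suffices. For the rest of this section, let $s\geq2$ and assume that the theorem holds for $s-1$ and every $k$. If $H$ is a hole of $G\in\cG_s$, then $G-N[H]\in\cG_{s-1}$. Hence, for fixed $k$, we can compute in polynomial time a family
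\[
\cD(H,k)
\]
of chordal sets that covers all $k$-forests anticomplete to $H$.

The algorithm uses an operation $\glue_{k,q,e}$ on families of chordal sets, which is defined in Lemma~\ref{l-glue}. In the steps below we need only the case $q=0$. The family $\glue_{k,0,e}(\cD)$ covers every $k$-forest $K$ such that $|K\setminus D|\leq e$ for some $D\in\cD$.

\noindent\rule{\textwidth}{0.1mm}\\
{\sc The Algorithm and Proof of Theorem~\ref{t-cover}}

\medskip
\noindent
Let $G\in\cG_s$ be the input graph.

\medskip
\noindent
{\bf Step 1. Reduce to graphs without squares.}\\
Lemma~\ref{l-square} gives a constant $e$ and a polynomial-size family $\cB$ of sets that contain no square. For every $k$-forest $K$ there is some $B\in\cB$ with $|K\setminus B|\leq e$. Then $K\cap B$ is a $p$-forest, where $p=k+e$.

\medskip
\noindent
{\bf Step 2. Cover the $p$-forests of each $B\in\cB$.}\\
We work inside the graph $G[B]$. Starting from $\cD_0=\{\emptyset\}$, we compute for $\ell=1,\ldots,n$ a family $\cD_\ell$ of chordal sets that covers all $p$-forests with at most $\ell$ vertices.

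\medskip
\noindent
{\bf Step 2a. Extend by one vertex.}\\
Deleting an end of one path from a $p$-forest leaves a $p$-forest. So $\glue_{p,0,1}(\cD_{\ell-1})$ covers all $p$-forests with at most $\ell$ vertices.

\medskip
\noindent
{\bf Step 2b. Compress.}\\
We apply Lemma~\ref{l-compress} to the family from Step~2a, and call the result $\cD_\ell$. It still covers these $p$-forests. Its size is $O(n^\gamma)$ for a constant $\gamma$ that depends only on $s$ and $p$. Hence all $n$ rounds together take polynomial time.

\medskip
\noindent
{\bf Step 3. Restore the missing vertices.}\\
Let $\cD$ be the union of the families $\cD_n$ over all $B\in\cB$. Every $k$-forest has at most $e$ vertices outside some member of $\cD$. We output $\glue_{k,0,e}(\cD)$.

\noindent\rule{\textwidth}{0.1mm}

\medskip
The rest of this section supplies the lemmas. The first one allows us to lose long intervals of a forest, as long as we are free to choose where they are not.

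\begin{lemma}\label{l-glue}
Fix $k,q,e\geq0$. Given a family $\cD$ of chordal sets, we can compute in polynomial time a family $\glue_{k,q,e}(\cD)$ of chordal sets that covers every $k$-forest $K$ with the following property.
\begin{itemize}
\item[$(*)$] For every $S\subseteq K$ with $|S|\leq4q^2$ there is some $D\in\cD$ such that $K\setminus D$ is contained in the union of at most $q$ intervals of $K$ disjoint from $S$ and at most $e$ further vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=3e+6q$. We output all chordal sets of the form
\[
F\cup\bigl((U_1\cup\cdots\cup U_m)\setminus N[E]\bigr),
\]
where $E$ and $F$ are vertex sets with $|E|\leq r$ and $|F|\leq3r$, $0\leq m\leq k+r$, and $(U_1,\ldots,U_m)$ is one of the tuples listed by Lemma~\ref{l-sep}.

Suppose that $K$ satisfies $(*)$. For each $S$, let $I_S$ be the union of the intervals given by $(*)$. No set $S$ of at most $4q^2$ vertices meets all these unions, since $S$ misses $I_S$. By Theorem~\ref{t-alon}, three of the unions are pairwise disjoint; if some union is empty, we take it three times. Call them $I_1,I_2,I_3$, and let $D_1,D_2,D_3$ be the corresponding members of $\cD$.

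Let $E\subseteq K$ consist of the ends of the at most $3q$ intervals involved and of the at most $3e$ further vertices. Let $J_1,\ldots,J_m$ be the components of $K\setminus E$. Each $J_i$ meets at most one of $I_1,I_2,I_3$. So any two of them both avoid some $I_t$, and therefore both lie in $D_t$. Lemma~\ref{l-sep} now gives a listed tuple with $J_i\subseteq U_i$ for all $i$.

Put $F=K\cap N[E]$, and let $D^*$ be the set displayed above. It contains $K$. In $D^*$, the vertices of $E$ are adjacent only to their neighbors in $K$. The other vertices of $D^*$ are partitioned into the pairwise anticomplete chordal sets $(U_i\cap D^*)\setminus E$. Identifying each of these sets to a single vertex gives the same forest as contracting each $J_i$ in $K$. So no cycle of $D^*$ meets $E$, and $D^*$ is chordal.
\end{proof}

\begin{lemma}\label{l-square}
For every $k$ there are a constant $e$ and a polynomial-time algorithm that, given $G\in\cG_s$, computes a family $\cB$ of sets containing no square, such that every $k$-forest $K$ satisfies $|K\setminus B|\leq e$ for some $B\in\cB$.
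\end{lemma}

\begin{proof}
Put $d=5sk$, $q=4d$, $\sigma=3(4q^2+1)$ and $e=\sigma+2sk$. Let $\cA$ be the union of the families $\cD(C,k+q)$ over all squares $C$ of $G$. Let $\cA'=\glue_{k,q,0}(\cA)\cup\{\emptyset\}$.

We put all members of $\cA'$ into $\cB$. We also consider every choice of a set $D\in\cA'$, of vertex sets $S_1,S_2$ with $|S_1|\leq\sigma$ and $|S_2|\leq3\sigma$, and of at most $k$ pairs of vertices. For each choice we define the following.
\begin{itemize}
\item $G^*=G-(N[S_1]\setminus S_2)$ and $D^*=D\cap V(G^*)$.
\item $T$ is the set of all $v\in D^*$ such that, for one of the chosen pairs, every path in $D^*$ joining that pair meets $N[v]$.
\item $Z$ is the set of all vertices of $G^*-T$ that have $d$ pairwise non-adjacent neighbors in $T$.
\item $B=V(G^*)\setminus(S_1\cup Z)$.
\end{itemize}
We add $B$ to $\cB$ if it contains no square. All this takes polynomial time.

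Let $K$ be a $k$-forest. We may assume that $\cA'$ does not cover $K$. List the vertices of $K$ path by path, each path from one end to the other. Let $A^+=A\cup\{z\}$ be the shortest initial segment that $\cA'$ does not cover, where $z$ is its last vertex. Choose $D\in\cA'$ with $A\subseteq D$. Since $A^+$ is not covered, it violates $(*)$ for the family $\cA$, with no further vertices allowed. Let $S\subseteq A^+$ with $|S|\leq4q^2$ witness this. We choose
\[
S_1=K\cap N[S\cup\{z\}],\qquad S_2=K\cap N[S_1],
\]
and as pairs we choose the ends of the components of $A$. Then $G^*$ contains $K$, and in $G^*$ all neighbors of $S_1$ belong to $K$.

\medskip
\noindent
{\it Claim 1.} Every square $C$ of $G^*-S_1$ has a vertex $v$ with $\kappa_A(v)>d$.

\medskip
\noindent
The square $C$ is anticomplete to $S\cup\{z\}$, because all neighbors of this set in $G^*$ lie in $S_1$. Suppose that $A^+\cap N[C]$ has at most $q$ components. These are intervals disjoint from $S$. The rest of $A^+$ is a $(k+q)$-forest anticomplete to $C$, and so it lies in a member of $\cA$. This contradicts the choice of $S$. Hence $A\cap N[C]=A^+\cap N[C]$ has more than $4d$ components, which proves Claim~1.

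\medskip
\noindent
{\it Claim 2.} We have $A\subseteq T\subseteq N[A]$, and $\kappa_A(v)\leq k$ for all $v\in T$.

\medskip
\noindent
Let $P$ be a component of $A$. By Observation~\ref{o-int}, every path in $D^*$ that joins the ends of $P$ touches all vertices of $P$. So $P\subseteq T$. As $P$ itself is such a path, each vertex of $T$ touches some component of $A$. The last statement is Observation~\ref{o-int} again. This proves Claim~2.

\medskip
A vertex $v$ as in Claim~1 is outside $T$ and has $d$ pairwise non-adjacent neighbors in $A$, one from each of $d$ clusters. So $v\in Z$. Hence $B$ contains no square and belongs to $\cB$. It remains to show that $(K\cap Z)\setminus S_1$ has fewer than $2sk$ vertices. Suppose otherwise.

Let $b\in(K\cap Z)\setminus S_1$. Then $b\notin A^+$, so $b$ is anticomplete to $A$. Let $y\in T$ be a neighbor of $b$. Then $y\notin A$. Also $y\neq z$, since $b\notin S_1$. As $T\subseteq N[A]$, it follows that $y\notin K$. Therefore $y$ has a neighbor in $A$, and $y$ is anticomplete to $S_1$.

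Among $d$ pairwise non-adjacent neighbors of $b$ in $T$, at least $5s$ have a neighbor in the same component of $A$. Since $K$ is bipartite, we thus find one component $P$ of $A$, pairwise non-adjacent vertices $b_1,\ldots,b_s\in(K\cap Z)\setminus S_1$, and independent sets $Y_1,\ldots,Y_s\subseteq T$ of size $5s$, such that every vertex of $Y_i$ is adjacent to $b_i$ and has a neighbor in $P$.

By Claims~1 and~2, no square of $G^*-S_1$ lies in $T\cup\{b_1,\ldots,b_s\}$. This has two consequences. First, for $j\neq i$ the vertex $b_j$ has at most one neighbor in $Y_i$. We shrink each $Y_i$ to $4s$ vertices that are adjacent to no other $b_j$. Second, no two vertices of $Y_i$ have a common neighbor in $P$. So by Observation~\ref{o-int} the neighborhoods on $P$ of the vertices of $Y_i$ are pairwise disjoint intervals.

Order $Y_i$ along $P$ and split it into $2s$ pairs of consecutive vertices. The \emph{span} of a pair is the shortest interval of $P$ containing the neighbors on $P$ of both its vertices. The spans for one index $i$ are pairwise disjoint, and each has at least two vertices. We select one pair for every index as follows. Take a remaining pair whose span ends first, discard the other pairs with the same index, and discard the first two remaining pairs of every other index. After $s$ rounds we have $s$ pairs whose spans are pairwise anticomplete.

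Vertices from different selected pairs are non-adjacent, by Observation~\ref{o-int} applied in $D^*$. The pair selected from $Y_i$ forms a hole with $b_i$ and a subpath of its span. These $s$ holes are mutually induced, which contradicts $G\in\cG_s$.
\end{proof}

We now turn to graphs without squares. The next lemma says that few vertices of a forest can have about the same large number of clusters.

\begin{lemma}\label{l-scale}
For every $k$ there are integers $h,M\geq2$ with the following property. Let $G\in\cG_s$ have no square, let $P$ and $Y$ be $k$-forests of $G$, and let $d\geq h$ be a real number. Then at most $M$ vertices $y\in Y$ satisfy $d\leq\kappa_P(y)<2d$.
\end{lemma}

\begin{proof}
Put $m=48f+1$, $M=2m$ and $h=4m^2+2k$. If the statement fails, then $m$ pairwise non-adjacent vertices $y_1,\ldots,y_m$ satisfy the inequalities. None of them is in $P$.

Call a vertex of $P$ \emph{marked} if it is adjacent to some $y_i$, and \emph{shared} if it is adjacent to at least two of them. As $G$ has no square, the common neighbors of $y_i$ and $y_j$ are pairwise adjacent for $i\neq j$. So at most $m^2$ vertices are shared.

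Orient each component of $P$. A \emph{link} is an interval that starts at the last vertex $u$ of a cluster of some $y_i$ and ends at the next marked vertex $u'$, provided that neither $u$ nor $u'$ is shared. Then $u'$ is the first vertex of a cluster of some $y_j$. If $j=i$, the link has at least three vertices.

There are at least $md$ clusters in total. A cluster fails to start a link only in three cases. Its last vertex may be shared, which happens for at most $m^3$ clusters. Otherwise, the next marked vertex may be shared, or may not exist; this happens for at most $m^2$ and at most $k$ clusters, respectively. So there are at least $md-m^3-m^2-k\geq md/2$ links. Distinct links have no common edge. Hence, by keeping every third link along $P$, we obtain at least $md/6$ pairwise anticomplete links.

The kept links and $y_1,\ldots,y_m$ induce a subdivision $Q$ of a multigraph $\Omega$ on $y_1,\ldots,y_m$, which has one edge or loop for each kept link. Every cycle of $\Omega$ corresponds to a hole of $Q$. The degrees in $\Omega$ are less than $4d$, since each cluster starts at most one link and ends at most one.

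For every vertex $v$ of $Q$ there is some $y_i$ that lies on all cycles of $Q$ touching $v$. So Theorem~\ref{t-ep}, applied to $Q$, gives at most $f$ vertices that meet all cycles of $\Omega$. Counting the edges of $\Omega$, we get
\[
md/6\leq4df+m\leq4df+md/12 .
\]
Thus $m\leq48f$, a contradiction.
\end{proof}

\begin{lemma}\label{l-gap}
For every $k$ there are constants $q,e,k',\Delta_0$ with the following property. Let $G\in\cG_s$ have no square. Let $K$ be a $k$-forest, let $R$ be an induced path, and let $x\in K$ satisfy $\kappa_R(x)=\Delta\geq\Delta_0$. Suppose that
\[
\kappa_R(v)\leq\Delta\ \text{ for all } v\in K,\qquad \kappa_K(v)\leq k\Delta\ \text{ for all } v\in R .
\]
Then for every $S\subseteq K$ with $|S|\leq4q^2$ there are a gap $\Gamma$ of $x$ on $R$ and a $k'$-forest $K'\subseteq K$ such that
\begin{itemize}
\item[(i)] $K'$ is anticomplete to the hole $\Gamma\cup\{x\}$;
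\item[(ii)] $K\setminus K'$ is contained in the union of at most $q$ intervals of $K$ disjoint from $S$ and at most $e$ further vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Take $h$ and $M$ from Lemma~\ref{l-scale}, and put
\begin{gather*}
\lambda=16M,\qquad e_0=3+\lambda M,\qquad q_0=k+2e_0+2fh,\\
q=q_0+3f,\qquad e=e_0+4q^2,\qquad k'=k+e_0+q_0 .
\end{gather*}
Choose $\Delta_0\geq\lambda h$ so that every $\Delta\geq\Delta_0$ satisfies
\begin{equation}\label{e-delta}
\Delta-1-\Delta/4-8hq^2-2M\log_2(k\Delta)>2hf .
\end{equation}
We say that $v$ is \emph{heavy} on $R$ if $\kappa_R(v)\geq h$, and similarly for $K$. All gaps below are gaps of $x$ on $R$.

Let $E$ consist of $K\cap N[x]$ and of all $v\in K$ with $\kappa_R(v)\geq\Delta/\lambda$. The range from $\Delta/\lambda$ to $\Delta$ is contained in at most $\lambda$ ranges of the form $[d,2d)$ with $d\geq h$. So $|E|\leq e_0$ by Lemma~\ref{l-scale}.

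Every $v\in K\setminus E$ touches at most $2\kappa_R(v)$ gaps. Indeed, a cluster of $v$ that meets three gaps contains the middle one, and the ends of that gap would form a square with $v$ and $x$.

Call a gap \emph{bad} if it is of one of the following three types.
\begin{itemize}
\item[(a)] \emph{It touches a vertex of $K\setminus E$ that is heavy on $R$.} For each $j\geq0$, at most $M$ of these vertices satisfy $2^{-j-1}\Delta/\lambda\leq\kappa_R(v)<2^{-j}\Delta/\lambda$, by Lemma~\ref{l-scale}. So they have at most $2M\Delta/\lambda=\Delta/8$ clusters in total. There are at most $\Delta/4$ gaps of this type.
\item[(b)] \emph{It touches a vertex of $S\setminus E$ that is not heavy on $R$.} There are at most $8hq^2$ gaps of this type.
\item[(c)] \emph{It contains a vertex that is heavy on $K$.} Such a vertex $v$ has $h\leq\kappa_K(v)\leq k\Delta$. By Lemma~\ref{l-scale} there are at most $M\log_2(k\Delta)$ such vertices, and each lies in at most two gaps.
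\end{itemize}
The other gaps are \emph{good}. By (\ref{e-delta}) there are more than $2hf$ good gaps. None of them touches $S\setminus E$.

Let $Q$ be the union of $K\setminus E$ and all good gaps. By Theorem~\ref{t-ep} there is a set $X\subseteq Q$ with $|X|\leq f$ such that $Q\setminus N[X]$ is chordal. Each vertex of $X$ touches at most $2h$ good gaps. For a vertex of $K\setminus E$ this follows from (a), and a vertex of $R$ touches at most three gaps. So some good gap $\Gamma$ is anticomplete to $X$. Define
\[
L=(K\setminus E)\cap N[X\cup\Gamma],\qquad K'=K\setminus(E\cup L).
\]
Since $K\cap N[x]\subseteq E$, statement (i) holds.

By (c), no vertex of $X$ is heavy on $K$. So $K\cap N[X]$ has at most $fh$ components, and $(K\setminus E)\cap N[X]$ has at most $fh+e_0$. The forest $K\setminus(E\cup N[X])$ has at most $k+e_0+fh$ components. It lies together with $\Gamma$ in the chordal set $Q\setminus N[X]$. By Observation~\ref{o-int}, the set $N[\Gamma]$ meets each of its components in at most one interval. Altogether $L$ has at most $q_0$ components, and so $K'$ is a $k'$-forest.

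Finally, a vertex of $L\cap S$ touches no good gap, and so it touches $X\cap K$. Hence $|L\cap S|\leq3f$, and $L\setminus S$ has at most $q$ components. As $K\setminus K'\subseteq(L\setminus S)\cup E\cup S$, statement (ii) follows.
\end{proof}

\begin{lemma}\label{l-compress}
For every $k$ there are a constant $\gamma$ and a polynomial-time algorithm with the following behavior. Its input is a graph $G\in\cG_s$ without squares and a family $\cD$ of chordal sets. Its output is a family of $O(n^\gamma)$ chordal sets that covers every $k$-forest covered by $\cD$. The bound on the size of the output does not depend on $\cD$.
\end{lemma}

\begin{proof}
Take $q,e,k',\Delta_0$ from Lemma~\ref{l-gap}. We start with $U=V(G)$ and repeat the following round. Among all $x\in U$, all $D\in\cD$ and all induced paths $R\subseteq D\cap U$, we find a choice that maximizes $\kappa_R(x)$. This takes polynomial time by Observation~\ref{o-dp}. If there is no choice with $\kappa_R(x)\geq\Delta_0$, we stop. Otherwise we record the hole $\Gamma\cup\{x\}$ for every gap $\Gamma$ of $x$ on $R$, and we delete $x$ from $U$.

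Let $U^*$ be the final value of $U$, and put $q^*=fk\Delta_0$. Let $\cA$ be the union of the families $\cD(H,k')$ over all recorded holes $H$. Let $\cA^*$ consist of all chordal sets $U^*\setminus N[Y]$ with $|Y|\leq4(q^*)^2+f$. We output
\[
\glue_{k,q,e}(\cA)\ \cup\ \glue_{k,q^*,12(q^*)^2}(\cA^*).
\]
At most $n^2$ holes are recorded, whatever $\cD$ is. So the size of the output is bounded by a fixed polynomial in $n$.

Let $K$ be a $k$-forest contained in a member of $\cD$. We distinguish two cases.

\medskip
\noindent
{\it Case 1.} Some vertex of $K$ is deleted from $U$.\\
Consider the first round in which this happens. Let $x\in K$ and $R$ be chosen in that round, and let $\Delta=\kappa_R(x)$. At the start of the round both $K$ and $R$ lie in $U$. By the maximality of $\Delta$, we have $\kappa_R(v)\leq\Delta$ for all $v\in K$. Each component of $K$ was also a possible choice for the path, so $\kappa_K(v)\leq k\Delta$ for all $v\in R$.

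Thus Lemma~\ref{l-gap} applies. For every $S$, the forest $K'$ that it provides is anticomplete to a recorded hole, and so lies in a member of $\cA$. Hence $K$ satisfies $(*)$ for $\cA$, and $\glue_{k,q,e}(\cA)$ covers $K$.

\medskip
\noindent
{\it Case 2.} $K\subseteq U^*$.\\
Since the process has stopped, $\kappa_K(v)\leq k\Delta_0$ for all $v\in U^*$. Let $S\subseteq K$ with $|S|\leq4(q^*)^2$. Theorem~\ref{t-ep} gives a set $X\subseteq U^*\setminus N[S]$ with $|X|\leq f$ such that $D=U^*\setminus N[S\cup X]$ is chordal. Then $D\in\cA^*$.

The set $K\setminus D$ is the union of $K\cap N[X]$ and $K\cap N[S]$. The former consists of at most $q^*$ intervals disjoint from $S$, and the latter has at most $12(q^*)^2$ vertices. Hence $K$ satisfies $(*)$ for $\cA^*$, and the second part of the output covers $K$.
\end{proof}

This completes the proof of Theorem~\ref{t-cover}.

\section{Conclusions and Further Research}\label{s-con}

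We have shown that $k$ mutually induced holes can be detected in polynomial time for every fixed $k$. The case $k=2$ answers the question from~\cite{FKLP10}.

The exponent of the running time must grow with $k$ unless ${\sf FPT}={\sf W}[1]$. To see this, replace every vertex of a graph $G$ by a square, and join two squares completely when the corresponding vertices are adjacent. Opposite vertices of such a square have the same neighbors, so two mutually induced holes cannot both meet it. Hence the new graph has $k$ mutually induced holes if and only if $G$ has an independent set of size $k$. The exponent given by our proof is very large, and we have not tried to optimize it. An algorithm with a small exponent for $k=2$ would be of interest.

The proof uses in an essential way that a square is a hole. This is what allows Step~1 to remove all squares, and Lemma~\ref{l-scale} is false without that step. So our method does not apply if the holes are required to have length at least five.

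Finally, our proof of Theorem~\ref{t-cover} needs the number of paths in the forest to be bounded. Can all induced forests of a graph in $\cG_s$ be covered by polynomially many efficiently computable chordal sets? A positive answer would give a polynomial-time algorithm for maximum weight independent set on $\cG_s$.

\end{document}
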